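\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\drift}{drift}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Bopt}{B_{\OPT}}
\newcommand{\Blp}{B_{\mathsf{LP}}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Firefighting on Trees with Optimal Additive Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Resource Minimization for Fire Containment (RMFC) asks how many firefighters per time step are needed to keep a fire, started at the root of a tree, away from all leaves. Adjiashvili, Baggio and Zenklusen gave a $12$-approximation. Blauth, N\"obel and Zenklusen improved it to a $2$-approximation and an asymptotic PTAS. The error of each of these algorithms is a constant fraction of the optimum.

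We determine the additive approximability of RMFC up to a constant factor. On trees with $n$ vertices, a polynomial-time algorithm exceeds the optimum by only $O(\log^2 n)$ firefighters, and for some $c>0$ an error of $c\log^2 n$ is NP-hard to achieve. The same threshold governs the Firefighter problem, which maximizes the number of saved vertices. There, $O(\log^2 n)$ extra firefighters, employed in the first step only, suffice to match the optimum efficiently, and $c\log^2 n$ do not unless $\mathrm{P}=\mathrm{NP}$. We also determine the additive integrality gap of the natural LP, and obtain faster approximation schemes for both problems.
\end{abstract}

\section{Introduction}

Hartnell's firefighter model~\cite{Har} describes the containment of a process spreading through a network. We study it on a tree $G=(V,E)$ with $n$ vertices and root $r$. The root ignites at time $0$. In each later step we protect up to $B$ vertices that are not burning, and then the fire advances to all unprotected neighbors of burning vertices. In the \emph{Firefighter problem}, the budget $B$ is given (classically $B=1$), and we maximize the number or the weight of the vertices that never burn. In \emph{Resource Minimization for Fire Containment (RMFC)}~\cite{CC}, we look for the least integer budget $\Bopt$ with which all leaves can be saved.

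Both problems are NP-hard on trees~\cite{FKMR,KM}. For RMFC it is even hard to decide whether $\Bopt=1$. Rounding the natural LP gives a factor of $1-1/e$ for the Firefighter problem~\cite{CVY} and $O(\log^* n)$ for RMFC~\cite{CC}. Adjiashvili, Baggio and Zenklusen~\cite{ABZ} combined the LP with enumeration. They obtained a $12$-approximation for RMFC, and a PTAS with running time $n^{O(1/\epsilon^3)}$ for the Firefighter problem. Rahgoshay and Salavatipour~\cite{RS} lowered the RMFC budget to $\lceil(5+\epsilon)\Bopt\rceil$. The best result so far is due to Blauth, N\"obel and Zenklusen~\cite{BNZ}, who reach $\lceil(1+\epsilon)\Bopt\rceil$ in polynomial time for each fixed $\epsilon>0$. This gives a $2$-approximation and an asymptotic PTAS.

The factor $2$ is optimal, but the known reason is the difficulty of telling one firefighter from two. To our knowledge, the additive error of a polynomial-time algorithm could so far have been anything from $1$ to $\epsilon\Bopt$. This paper shows that it is $\Theta(\log^2 n)$.

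\subsection{Our results}

Let $\Blp\le\Bopt$ be the value of the natural LP for RMFC, rounded up.

\begin{theorem}\label{thm:alg}
There is a deterministic polynomial-time algorithm that saves all leaves with budget
\[
\Blp+O\Bigl(\log n\cdot\log\Bigl(2+\frac{\Blp}{\log n}\Bigr)\Bigr)\;\le\;\Bopt+O(\log^2 n).
\]
\end{theorem}

Thus a single polynomial-time algorithm has ratio $1+o(1)$ as soon as $\Bopt=\omega(\log n)$. The error $O(\log^2 n)$ is optimal.

\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that, given a tree on $n$ vertices and an integer $B$, it is NP-hard to distinguish $\Bopt\le B$ from $\Bopt>B+c\log^2 n$.
\end{theorem}

Measured against the LP, the finer bound in Theorem~\ref{thm:alg} is tight as well.

\begin{theorem}\label{thm:gap}
There is a constant $C_0$ with the following property. Fix $\gamma\in(0,1)$, let $n$ be large, and let $B$ be an integer with $C_0\log n\le B\le n^{1-\gamma}$. Among trees with at most $n$ vertices and $\Blp\le B$, the maximum of $\Bopt-B$ is $\Theta_\gamma(\log n\cdot\log(B/\log n))$.
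\end{theorem}

The extra firefighters are in fact needed only once. In this form the result applies to every budget, including $B=1$.

\begin{theorem}\label{thm:once}
For the weighted Firefighter problem with budget $B$, one can efficiently find a strategy that uses $O(\log^2 n)$ additional firefighters in the first step, none afterwards, and saves at least the optimal weight for budget $B$. For some constant $c>0$, doing so with $c\log^2 n$ additional firefighters is NP-hard, even for $B=1$ and unit weights.
\end{theorem}

For $\Bopt=O(\log n)$, Theorem~\ref{thm:alg} does not improve on the guarantee of~\cite{BNZ}. There our rounding instead reduces the amount of enumeration.

\begin{theorem}\label{thm:schemes}
Let $\epsilon\in(0,\frac12]$. In time $n^{O(\epsilon^{-1}\log^2(1/\epsilon))}$ one can compute
\begin{enumerate}[nosep,label=(\roman*)]
\item deterministically, a $(1-\epsilon)$-approximation for the weighted Firefighter problem, and
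\item with probability at least $\frac12$, an RMFC solution with budget at most $\lceil(1+\epsilon)\Bopt\rceil$.
\end{enumerate}
\end{theorem}

Part~(i) improves the exponent $O(\epsilon^{-3})$ of~\cite{ABZ}. Part~(ii) is randomized, whereas the scheme of~\cite{BNZ} is deterministic. The levels on which it has to guess carry a total budget of $O(\epsilon^{-1}\log(1/\epsilon)\log n)$, compared to order $\epsilon^{-3}\log n$ in~\cite{BNZ}.

\subsection{Further related results}

Our rounding combines the LP sparsity lemma of~\cite{ABZ} with the strategy of Karmarkar and Karp~\cite{KK} for bin packing: group the constraints, re-solve, and halve the number of fractional variables. Eisenbrand, Kakimura, Rothvo{\ss} and Sanit\`a~\cite{EKRS} study additive gaps for a more general class of ordered covering problems. Part~(ii) of Theorem~\ref{thm:schemes} also uses the dual-guided sampling that Blauth and Pr\"u{\ss}ner~\cite{BP} developed for Non-Uniform $k$-Center.

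Our lower bounds draw on discrepancy theory. Newman, Neiman and Nikolov~\cite{NNN} showed that three permutations can have logarithmic discrepancy. Eisenbrand, P\'alv\"olgyi and Rothvo{\ss}~\cite{EPR} related permutations to monotone matrices, and obtained $\Omega(\log n)$ and $\Omega(\log^2 n)$ barriers for a class of bin packing rounding algorithms. Our use of three orderings and of many scales is in their spirit. Following signs down a dyadic tree is a classical device; see~\cite{Mat} for Haar functions in discrepancy bounds. The step from such existential bounds to NP-hardness rests here on a test for the integrality of an average (Lemma~\ref{lem:gadget}).

For bin packing itself, an additive error of $O(\log\OPT)$ is achievable~\cite{HR}. Recent preprints prove that constant error~\cite{OAI} and error $o(\log^*\OPT)$~\cite{DA} are NP-hard. We do not use these results.

\subsection{Organization of the paper}

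Section~\ref{sec:prelim} introduces the LP. Section~\ref{sec:overview} states the main tools and derives Theorems~\ref{thm:alg}--\ref{thm:once} from them. The remaining proofs are in Section~\ref{sec:round} (rounding), Section~\ref{sec:lower} (lower bounds) and Section~\ref{sec:schemes} (Theorem~\ref{thm:schemes}).

\section{The LP relaxation and preliminaries}\label{sec:prelim}

We use the notation of~\cite{ABZ}. The tree has depth $L\ge1$ and leaf set $\Gamma$. Level $V_\ell$ consists of the vertices at distance $\ell$ from $r$, and $V_{\le\ell}=V_1\cup\dots\cup V_\ell$. The set $P_u$ is the $r$-$u$ path without $r$, and $T_u$ is the subtree rooted at $u$. We write $[k]=\{1,\dots,k\}$ and $x(U)=\sum_{u\in U}x(u)$, and $\chi^U$ is the characteristic vector of $U$. The base of $\log$ is $2$, and $\Lambda=\lceil\log n\rceil$.

Protecting $S\subseteq V\setminus\{r\}$ saves $\bigcup_{u\in S}T_u$. A vertex of $V_\ell$ has to be protected by step $\ell$. Hence $S$ is \emph{feasible for budget $B$} if and only if $|S\cap V_{\le\ell}|\le B\ell$ for all $\ell$. With $k$ additional firefighters in the first step, the condition becomes $|S\cap V_{\le\ell}|\le B\ell+k$. We then call $S$ \emph{$(B,k)$-feasible}.

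A \emph{fractional strategy} is a vector $x\in\mathbb{R}_{\ge0}^{V\setminus\{r\}}$ with $x(P_u)\le1$ for all $u$. For nonnegative weights $w$ on $V\setminus\{r\}$, its value is
\[
\val(x)=\sum_u w(u)\,x(P_u)=\sum_u x(u)\,w(T_u).
\]
The integral strategies are the characteristic vectors of antichains $S$, and $\val(S)=\val(\chi^S)$ is the weight saved by $S$. The natural relaxation of the Firefighter problem is
\begin{equation}\label{eq:lp}
\max\{\val(x)\mid x\text{ is a fractional strategy},\ x(V_{\le\ell})\le B\ell\ \ \forall\ell\in[L]\}.
\end{equation}
For RMFC we take $w=\chi^\Gamma$, and $\Blp$ is the least integer $B$ for which~\eqref{eq:lp} has value $|\Gamma|$. This agrees with the usual formulation by constraints $x(P_u)\ge1$, because path loads above $1$ can be trimmed from the root downwards.

A vertex $u$ is \emph{loose} if $x(u)>0$ and $x(P_u)<1$. The following is the sparsity lemma of~\cite[Lemma~6]{ABZ}, stated for a subset of the levels. We include a proof in Section~\ref{sec:round}.

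\begin{lemma}\label{lem:sparse}
Let $\cL\subseteq[L]$. Consider the polytope of fractional strategies that obey given upper bounds on $x(V_{\le\ell})$ for $\ell\in\cL$, possibly with some coordinates fixed to $0$ or $1$. Each of its extreme points has at most $|\cL|$ loose vertices.
\end{lemma}

We also use a simple \emph{subdivision}, as in~\cite[Lemma~3]{ABZ}. Replace each edge of $G$ by a path of $B$ edges, with new vertices of weight $0$, to get a tree $G'$. A set feasible for budget $B$ in $G$ is feasible for budget $1$ in $G'$. Conversely, suppose a set in $G'$ has at most $\alpha\ell+k$ vertices on the first $\ell$ levels, for all $\ell$. Move each of its vertices down to the nearest original vertex. The result saves the same original vertices and has at most $\alpha B\ell+k$ vertices on the first $\ell$ levels of $G$.

\section{Overview of techniques and algorithms}\label{sec:overview}

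\subsection{Rounding by repeated halving}

Protecting all loose vertices is enough to round a fractional strategy, but there may be $L$ of them. Compression~\cite{ABZ} reduces their number by dropping budget constraints, at a cost proportional to the whole budget. We drop constraints at a cost proportional only to the load of the \emph{fractional part} of $x$.

This cost can be paid in advance. If there are $m$ loose vertices, at most $m$ vertices lie above the entire fractional part. Shifting a $\delta$-fraction of the protection to them costs $\delta m$ in total, and it frees a $\delta$-fraction of the fractional load on every level. With this slack we need only $O(\log n/\delta)$ constraints. For $\delta=\Theta(\log n/m)$ this halves $m$ at a cost of $O(\log n)$.

\begin{lemma}\label{lem:halve}
Let $x$ be a fractional strategy with exactly $m>4\Lambda$ loose vertices. One can efficiently compute a fractional strategy $x'$ with at most $m/2$ loose vertices such that
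\begin{enumerate}[nosep,label=(\roman*)]
\item $\val(x')\ge\val(x)$,
\item $x'(V_{\le\ell})\le x(V_{\le\ell})+6\Lambda$ for all $\ell$, and
\item $x'(u)=x(u)$ whenever $x(u)\in\{0,1\}$.
\end{enumerate}
\end{lemma}

Iterating gives our main tool. Put $\rho(m)=10\Lambda\log(2+m/\Lambda)$.

\begin{theorem}\label{thm:round}
Given a fractional strategy $x$ with at most $m$ loose vertices, one can efficiently compute an antichain $S$ with $\{u\mid x(u)=1\}\subseteq S\subseteq\supp(x)$ and $\val(S)\ge\val(x)$ such that
\[
|S\cap V_{\le\ell}|\le x(V_{\le\ell})+\rho(m)\qquad\forall\ell\in[L].
\]
\end{theorem}

The constraints to be kept are chosen as follows.

\begin{lemma}\label{lem:check}
Let $\Phi\colon[L]\to[1,n]$ be nondecreasing and let $\delta\in(0,1)$. One can efficiently find $\cL\subseteq[L]$ with $|\cL|\le1+\Lambda/\delta$ such that each $\ell\in[L]$ has some $\ell'\in\cL$ with $\ell'\ge\ell$ and $(1-\delta)\Phi(\ell')\le\Phi(\ell)$.
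\end{lemma}
\begin{proof}
Select $L$. After selecting $\ell'$, select the largest $\ell$ with $\Phi(\ell)<(1-\delta)\Phi(\ell')$, as long as one exists. For each $\ell$, the smallest selected $\ell'\ge\ell$ is as required. Moreover $1\le(1-\delta)^{|\cL|-1}n$, so $|\cL|\le1+(\ln n)/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $B=\Blp$ and $w=\chi^\Gamma$. Apply Lemma~\ref{lem:check} with $\Phi(\ell)=\ell$ and $\delta=\Lambda/(B+\Lambda)$, so that $|\cL|\le B+\Lambda+1$. Keep only the budget constraints of~\eqref{eq:lp} for levels in $\cL$, and compute an optimal extreme point $x$. Then $\val(x)=|\Gamma|$, and $x(V_{\le\ell})\le B\ell'\le(B+\Lambda)\ell$ for all $\ell$. By Lemma~\ref{lem:sparse} and Theorem~\ref{thm:round}, we obtain a set that saves all leaves and is feasible for budget $B+\Lambda+\lceil\rho(B+\Lambda+1)\rceil$. This is the first bound, and the second follows from $\Blp\le\Bopt\le n$.
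\end{proof}

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:once}]
An optimal extreme point of~\eqref{eq:lp} has at most $L<n$ loose vertices. Theorem~\ref{thm:round} turns it into a $(B,\lceil\rho(n)\rceil)$-feasible set of at least the same value.
\end{proof}

\subsection{Overview of the lower bounds}

We reduce from \emph{Exact Cover by 3-Sets} (X3C). The input is a family of $N$ triples over a finite universe, and the question is whether some subfamily partitions the universe. We assume that each element lies in one, two or three triples; the problem remains NP-complete~\cite[SP2]{GJ}. A \emph{fractional exact cover} gives the triples weights in $[0,1]$ that sum to $1$ at each element.

The two logarithms come from two separate steps, which meet in the following notion. A \emph{balanced system} is an ordered list of equations $Ay=b$ with $A\in\mathbb{Z}_{\ge0}^{p\times m}$ and $b\in\mathbb{Z}_{\ge0}^p$, such that $m$ is even, all columns of $A$ have the same sum $q\ge1$, and $\sum_jb_j=qm/2$. We measure the violation of the system by
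\[
\drift(y)=\frac1q\max_{j\in[p]}\Bigl|\sum_{i\le j}(Ay-b)_i\Bigr|.
\]
The first step makes it hard to distinguish drift $0$ from logarithmic drift.

\begin{lemma}\label{lem:gadget}
Given an X3C instance and an integer $h\ge1$, one can construct, in time polynomial in $N$ and $2^h$, a balanced system with $p,m\le7N2^h$ and $q\le6\cdot2^h$ such that:
\begin{enumerate}[nosep,label=(\roman*)]
\item If there is an exact cover, then $Ay=b$ has a solution in $\{0,1\}^m$. If there is a fractional exact cover, it has one in $[0,1]^m$.
\item If there is no exact cover, then $\drift(y)\ge h/156$ for all $y\in\{0,1\}^m$.
\end{enumerate}
\end{lemma}

The idea is to represent each triple by the \emph{average} of many binary variables. One variable has little influence on the average, so we can compare the average with $2^h-1$ further binary variables and still keep the column sums small relative to these comparisons. If the average is far from $0$ and $1$, every comparison has a large error. In one of three orderings, these errors accumulate to $\Omega(h)$.

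The second step places $D$ copies of a system in a tree, at geometrically growing scales. Slack gained at one scale loses half of its worth at the next. So the copies have to be repaired essentially one by one.

\begin{lemma}\label{lem:embed}
Given a balanced system and integers $k\ge D\ge1$ and $B\ge5pqm^2k$, one can construct, in time polynomial in $B$ and $2^D$, a tree with $O(Bp^24^D)$ vertices such that:
\begin{enumerate}[nosep,label=(\roman*)]
\item If $Ay=b$ has a solution in $\{0,1\}^m$, then $\Bopt\le B$. If it has one in $[0,1]^m$, then $\Blp\le B$.
\item If $\Bopt\le B+k$, then $\drift(y)\le10k/D$ for some $y\in\{0,1\}^m$.
\end{enumerate}
\end{lemma}

Taking $h=1600\kappa$ and $k=\kappa D$, and noting that $1600/156>10$, we get the following.

\begin{corollary}\label{cor:red}
There is an absolute integer constant $C\ge1$ with the following property. Given an X3C instance and integers $\kappa,D\ge1$ and $B\ge DN^32^{C\kappa}$, one can construct, in time polynomial in $B$ and $2^D$, a tree with at most $BN^24^D2^{C\kappa}$ vertices such that:
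\begin{enumerate}[nosep,label=(\roman*)]
\item An exact cover implies $\Bopt\le B$, and a fractional exact cover implies $\Blp\le B$.
\item If there is no exact cover, then $\Bopt>B+\kappa D$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Assume $N\ge2$, and apply Corollary~\ref{cor:red} with $\kappa=D=\lceil\log N\rceil$ and $B=DN^32^{C\kappa}$. The reduction takes polynomial time and $\log n=O(\kappa)$. Hence the gap $\kappa D=\kappa^2$ is $\Omega(\log^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The upper bound follows from Theorem~\ref{thm:alg}. For the lower bound, take the universe $[3]\times\{0,1\}$ and the four triples $\{(i,s_i)\mid i\in[3]\}$ with $s\in\{000,011,101,110\}$. Each element lies in two triples, so the weights $\frac12$ form a fractional exact cover. Any two triples intersect, so there is no exact cover. Let $C_0=2^{C+6}$, and apply Corollary~\ref{cor:red} with $N=4$ and
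\[
D=\Bigl\lfloor\frac{\gamma\log n}{6}\Bigr\rfloor,\qquad
\kappa=\Bigl\lfloor\frac1C\min\Bigl\{\log\frac{B}{64\log n},\ \frac{\gamma\log n}{3}\Bigr\}\Bigr\rfloor .
\]
For large $n$ we have $\kappa,D\ge1$ and $B\ge64D2^{C\kappa}$, and the tree has at most $16Bn^{2\gamma/3}\le n$ vertices. It satisfies $\Blp\le B$ and $\Bopt-B>\kappa D=\Omega_\gamma(\log n\cdot\log(B/\log n))$.
\end{proof}

\begin{proof}[Proof of the hardness part of Theorem~\ref{thm:once}]
Take the tree from the proof of Theorem~\ref{thm:hard}, let $k=\kappa D$, and subdivide each edge into $B$ edges. This gives a tree $G'$ with $n'$ vertices. If there is an exact cover, one firefighter saves all leaves of $G'$. Otherwise no $(1,k)$-feasible set does, because it would yield a solution with budget $B+k$ before the subdivision.

Now give each leaf of $G'$ exactly $M=2n'+k+1$ new children. In the first case, one firefighter saves at least $|\Gamma|M$ vertices. In the second case, a $(1,k)$-feasible set has at most $n'+k$ elements and lets some leaf of $G'$ burn. It therefore saves at most $n'+(|\Gamma|-1)M+n'+k<|\Gamma|M$ vertices. The final tree has size polynomial in $N$, and $k\ge\log^2N$.
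\end{proof}

Unlike in bin packing, the error cannot be polylogarithmic in the optimum alone, unless NP has quasipolynomial-time algorithms. Indeed, an error of $O(\log^a\Bopt)$ for an integer constant $a$ would decide X3C through Corollary~\ref{cor:red} with $\kappa=1$, $D=\lceil\log N\rceil^{a+1}$ and $B=DN^32^C$.

\subsection{Overview of the approximation schemes}

After compression there are $O(\epsilon^{-1}\log n)$ loose vertices. Theorem~\ref{thm:round} then needs only $\Delta=O(\log n\log(1/\epsilon))$ extra protections. With one firefighter, these are negligible beyond depth $H=\Delta/\epsilon$. A solution has $O(H)$ vertices above that depth. For both problems we guess the ones that matter, at an average cost of $O(\log(1/\epsilon))$ bits each.

\section{Details on the rounding procedure}\label{sec:round}

\subsubsection*{Proof of Lemma~\ref{lem:sparse}}

Fixing coordinates to $0$ or $1$ defines a face, so we may assume that none are fixed. Let $x$ be an extreme point. For a loose vertex $u$, let $C_u$ be the set of topmost vertices of $\supp(x)\cap(T_u\setminus\{u\})$, and let $d_u=\chi^{\{u\}}-\chi^{C_u}$. Then $d_u(P_v)=1$ if $u$ is the deepest vertex of $\supp(x)$ on $P_v$, and $d_u(P_v)=0$ otherwise. In the first case $x(P_v)=x(P_u)<1$. Taking $v$ loose shows that the vectors $d_u$ are linearly independent.

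If there were more than $|\cL|$ of them, some nonzero linear combination $d$ would satisfy $d(V_{\le\ell})=0$ for all $\ell\in\cL$. It is supported on $\supp(x)$, and $d(P_v)=0$ whenever $x(P_v)=1$. So $x\pm\theta d$ would both be feasible for small $\theta>0$, a contradiction.\qed

\subsubsection*{Proof of Lemma~\ref{lem:halve}}

Let $U=\{u\mid x(u)=1\}$ and $f=x-\chi^U$. No vertex of $U$ is an ancestor or a descendant of a vertex of $\supp(f)$. Let $R$ be the set of topmost vertices of $\supp(f)$. Each $u\in R$ has $x(P_u)=x(u)<1$ and is loose, so $|R|\le m$. Moreover, $R$ is an antichain and $\chi^R(P_v)\ge f(P_v)$ for all $v$.

Put $\delta=4\Lambda/m\in(0,1)$ and
\[
g=(1-\delta)f+\delta\chi^R.
\]
Then $g$ is a fractional strategy supported on $\supp(f)$, and $\val(g)\ge\val(f)$. Apply Lemma~\ref{lem:check} to $\delta$ and $\Phi(\ell)=1+f(V_{\le\ell})$. This gives a set $\cL$ of at most $1+m/4\le m/2$ levels. Let $z$ be an optimal extreme point of
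\[
\max\bigl\{\val(z)\bigm| z\text{ is a fractional strategy},\ \supp(z)\subseteq\supp(f),\
z(V_{\le\ell})\le\lceil g(V_{\le\ell})\rceil\ \ \forall\ell\in\cL\bigr\},
\]
and let $x'=\chi^U+z$. This is a fractional strategy satisfying~(iii). Since $g$ is feasible for the LP, (i) holds. The loose vertices of $x'$ are those of $z$, and there are at most $m/2$ of them by Lemma~\ref{lem:sparse}.

For~(ii), fix $\ell$ and let $\ell'\in\cL$ be as in Lemma~\ref{lem:check}. Then
\[
z(V_{\le\ell})\le z(V_{\le\ell'})\le(1-\delta)\bigl(\Phi(\ell')-1\bigr)+\delta m+1
\le\Phi(\ell)+\delta+4\Lambda\le f(V_{\le\ell})+6\Lambda .
\]
Adding $|U\cap V_{\le\ell}|$ to both sides completes the proof.\qed

\subsubsection*{Proof of Theorem~\ref{thm:round}}

Apply Lemma~\ref{lem:halve} until at most $4\Lambda$ loose vertices remain. This takes at most $\log(2+m/\Lambda)$ rounds. Each LP has a $\{0,1\}$ constraint matrix and integer right-hand sides at most $n$, so encoding lengths stay polynomial.

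For the final vector, define $U$ and $R$ as in the previous proof and return $S=U\cup R$. This last step does not decrease the value, and it increases each prefix load by at most $|R|\le4\Lambda$. The total increase is at most $6\Lambda\log(2+m/\Lambda)+4\Lambda\le\rho(m)$. The inclusions follow from Lemma~\ref{lem:halve}(iii).\qed

\section{Missing details for the lower bounds}\label{sec:lower}

\subsubsection*{Proof of Lemma~\ref{lem:gadget}}

We may assume that the universe has $3\nu$ elements for an integer $\nu$, since otherwise we can replace the instance by a fixed no-instance in all uses of the lemma.\footnote{Formally, divisibility by $3$ is part of the definition of X3C.} As every element lies in a triple, $\nu\le N$. Let $\mathcal{D}$ be the family of dyadic intervals $I=(\alpha_I,\beta_I]$ in $(0,2^h]$ of length at least $2$, and let $\mu_I$ be the midpoint of $I$. Put $W=|\mathcal{D}|=2^h-1\ge h$.

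For each triple $F$ and each $I\in\mathcal{D}$ we introduce two variables $y_{F,I}$ and $z_{F,I}$, so $m=2NW$. Abbreviate $X_F=\frac1W\sum_Iy_{F,I}$. The equations are
\begin{align}
W\sum_{F\ni a}X_F&=W&&\text{for each element }a,\label{eq:cover}\\
3\sum_{F,I}z_{F,I}&=3W(N-\nu),\label{eq:pad}\\
X_F+z_{F,I}&=1&&\text{for each }F\text{ and }I.\label{eq:test}
\end{align}
We list~\eqref{eq:cover} and~\eqref{eq:pad} once. Then, for each $F$ in turn, we list its $W$ equations~\eqref{eq:test} three times: sorted by $\alpha_I$, sorted by $\mu_I$, and sorted by $\beta_I$. Ties are broken arbitrarily.

The coefficients of $y_{F,I}$ sum to $3+3W\cdot\frac1W=6$, and those of $z_{F,I}$ sum to $3+3=6$. The right-hand sides sum to $3\nu W+3W(N-\nu)+3NW=6\cdot m/2$. After multiplying all equations by $W$, we therefore have a balanced system with $q=6W$ and $p=3\nu+1+3NW\le7NW$.

For~(i), let $\xi$ be a fractional or integral exact cover. Then $\sum_F\xi_F=\nu$, so $y_{F,I}=\xi_F$ and $z_{F,I}=1-\xi_F$ satisfy all equations.

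For~(ii), consider a binary assignment with drift $d$. In the unscaled equations~\eqref{eq:cover}--\eqref{eq:test}, the errors of any block of consecutive rows sum to at most $12d$ in absolute value. Fix $F$, let $\theta_F=\min\{X_F,1-X_F\}$, and let $e_I=X_F+z_{F,I}-1$. As $z_{F,I}$ is binary, $|e_I|\ge\theta_F$. For $t\in[2^h]$ define
\[
\psi_I(t)=\mathbf{1}[\alpha_I<t]-2\cdot\mathbf{1}[\mu_I<t]+\mathbf{1}[\beta_I<t].
\]
This equals $1$ on the left half of $I$, $-1$ on its right half, and $0$ outside $I$.

Start with $I=(0,2^h]$. Pass to the left half of $I$ if $e_I\ge0$, and to the right half otherwise. After $h$ steps the interval contains a single integer $t$. The visited intervals are exactly the members of $\mathcal{D}$ containing $t$, and each has $\psi_I(t)e_I=|e_I|$. Hence
\[
h\theta_F\le\sum_I\psi_I(t)e_I=\sum_{I:\,\alpha_I<t}e_I-2\sum_{I:\,\mu_I<t}e_I+\sum_{I:\,\beta_I<t}e_I\le48d,
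\]
because each of the last three sums runs over a block of consecutive rows.

Let $\bar X_F\in\{0,1\}$ be an integer nearest to $X_F$. Each element $a$ lies in at most three triples, and its row~\eqref{eq:cover} has error at most $12d$. Thus
\[
\Bigl|\sum_{F\ni a}\bar X_F-1\Bigr|\le3\cdot\frac{48d}{h}+\frac{12d}{W}\le\frac{156d}{h}.
\]
The left-hand side is an integer. So if $d<h/156$, then $\bar X$ is an exact cover.\qed

\subsubsection*{Proof of Lemma~\ref{lem:embed}}

\paragraph{Construction.}
Append the equations in reverse order: for $j\in[p]$, row $2p+1-j$ is a copy of row $j$. We keep the names $A$ and $b$ for the longer system, whose column sums are $2q$. Put $M=5pmk$, so that $B\ge Mqm$. For $t\in[D]$ and $j\in[2p]$ define
\[
\ell_{t,j}=1+2p(2^t-2)+j2^t\le4p2^t.
\]
In lexicographic order these levels increase, and $\ell_{t,j}$ exceeds its predecessor by $2^t$. Here the predecessor of $\ell_{1,1}$ is level $1$.

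A \emph{leg to level $\ell$} at a vertex $u$ is a path of new vertices that hangs from $u$ and ends in a leaf on level $\ell$. The root has $Dm$ children $u_{t,i}$, for $t\in[D]$ and $i\in[m]$, called \emph{hubs}. We attach
\begin{itemize}[nosep]
\item to the hub $u_{t,i}$: $2^tMA_{ji}$ legs to level $\ell_{t,j}$, for each $j$;
\item to the root: $B-Dm/2$ legs to level $1$, and $2^t(B-Mb_j)$ legs to level $\ell_{t,j}$, for each $t$ and $j$.
\end{itemize}
These numbers are nonnegative, since $b_j\le qm$ and $D\le k$. Every hub has a leg. There are $O(Bp2^D)$ legs, each of length at most $4p2^D$, which gives the size bound.

\paragraph{Loads.}
For $y^1,\dots,y^D\in[0,1]^m$ define a fractional strategy $x$ as follows. Put $1-y^t_i$ on $u_{t,i}$ and $y^t_i$ on the leaf of each of its legs. Put $1$ on the leaf of each leg at the root. Then $x(P_u)=1$ for all leaves $u$. Let
\[
a_t=\frac m2-\sum_iy^t_i,\qquad a=\sum_ta_t,\qquad E^t_j=\sum_{i\le j}(Ay^t-b)_i .
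\]
Note that $E^t_{2p}=-2qa_t$. Define $s_0=0$ and $s_t=a_t+s_{t-1}/2$.

Level $1$ carries load $B+a$. Level $\ell_{t,j}$ carries load $2^tB+2^tM(Ay^t-b)_j$, and all other levels carry none. Since $\sum_{\tau<t}2^\tau E^\tau_{2p}=-2^tqs_{t-1}$, summing gives
\begin{equation}\label{eq:load}
x(V_{\le\ell_{t,j}})=B\ell_{t,j}+a+2^tM\bigl(E^t_j-qs_{t-1}\bigr).
\end{equation}
If $Ay=b$ and all $y^t$ equal $y$, then all $E^t_j$, $a_t$ and $s_t$ vanish. So $x$ respects budget $B$, and it is integral if $y$ is. This proves~(i).

\paragraph{From a solution to small drift.}
Let $S$ save all leaves with budget $B+k$. Set $y^t_i=0$ if $u_{t,i}\in S$, and $y^t_i=1$ otherwise. Each leg at the root or at an unprotected hub contains a vertex of $S$, and legs are disjoint. So the associated vector $x$ satisfies $x(V_{\le\ell})\le|S\cap V_{\le\ell}|\le(B+k)\ell$ for all $\ell$.

Level $1$ gives $a\le k$. We also have $-a\le Dm\le km$, and therefore $k\ell_{t,j}-a\le4pk2^t+km\le2^tM$. Now~\eqref{eq:load} yields
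\begin{equation}\label{eq:upper}
E^t_j\le1+qs_{t-1}\qquad\forall t\in[D],\ j\in[2p].
\end{equation}
For $j=2p$ this reads $-2qs_t\le1$, so $s_t\ge-\frac12$. For $j\in[p]$, the mirror symmetry of the rows and~\eqref{eq:upper} give
\[
E^t_j=E^t_{2p}-E^t_{2p-j}\ge-2qa_t-1-qs_{t-1}=-1-2qs_t .
\]
Thus, with respect to the original $p$ rows,
\[
\drift(y^t)\le\max\{1+s_{t-1},\,1+2s_t\}\le2+s_{t-1}+2s_t,
\]
where we used that both terms of the maximum are nonnegative.

Let $\Sigma=\sum_{t=1}^Ds_t$. Summing $a_t=s_t-s_{t-1}/2$ gives $2a=\Sigma+s_D$. Hence
\[
\sum_{t=1}^D\drift(y^t)\le2D+3\Sigma-s_D=2D+6a-4s_D\le2D+6k+2\le10k,
\]
and some $y^t$ has drift at most $10k/D$.\qed

\section{Missing details for the approximation schemes}\label{sec:schemes}

This section proves Theorem~\ref{thm:schemes}. By subdivision we may assume that the budget is $1$. For RMFC we try all $B\le n$, keep the best solution found, and analyze the run with $B=\Bopt$. It then suffices to save all leaves with at most $(1+O(\epsilon))\ell$ vertices on the first $\ell$ levels, for all $\ell$. After rescaling $\epsilon$, we may assume that $\lambda=1/\epsilon\ge2$ is an integer.

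We compress the levels in the manner of~\cite{ABZ}. Define \emph{special levels} by $\ell_1=1$ and $\ell_{i+1}=\ell_i+\beta_i$, where $\beta_i=\lceil\epsilon\ell_i\rceil$. At most $1+(\ln n)/\ln(1+\epsilon)\le3\lambda\Lambda$ of them lie in $[L]$, and
\[
\beta_1+\dots+\beta_i=\ell_{i+1}-1\le(1+\epsilon)\ell_i .
\]
There is an optimal solution with at most one vertex per level, since the vertex protected in step $\ell$ can be replaced by its ancestor on level $\ell$. Move each of its vertices up to the nearest special level, and keep only the topmost ones. We get an antichain $O$ on special levels that saves at least the same vertices and has $|O\cap V_{\ell_i}|\le\beta_i$.

Put $\Delta=\lceil\rho(3\lambda\Lambda)\rceil=O(\log n\log\lambda)$ and $H=\lambda\Delta$. Let $J=\{i\mid\ell_i\le H\}$ and $K=\sum_{i\in J}\beta_i\le2H$. Both running times are governed by
\begin{equation}\label{eq:count}
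\Pi=\prod_{i\in J}\Bigl(\frac{e\lambda H}{\beta_i}\Bigr)^{\beta_i}\le(e\lambda)^{4H}=n^{O(\lambda\log^2\lambda)} .
\end{equation}
To see the inequality, note that each of the $\beta_i$ integers $\ell\in[\ell_i,\ell_{i+1})$ satisfies $\ell\le2\lambda\beta_i$. So $\Pi\le\prod_{\ell=1}^{2H}(2e\lambda^2H/\ell)$, and we use $(2H)!\ge(2H/e)^{2H}$.

\subsubsection*{Proof of Theorem~\ref{thm:schemes}(i)}

Before the definitions above, we apply the pruning lemma of~\cite[Lemma~7]{ABZ}. By deleting subtrees and lowering weights, it efficiently produces an instance with the same budgets whose optimal value $\OPT$ is at least $1-1/\lambda$ times the original one and satisfies $\OPT\ge w(V)/\lambda$. Assume $w(V)>0$. Call $u$ \emph{heavy} if $w(T_u)\ge w(V)/(\lambda H)$, and \emph{light} otherwise. Each level has at most $\lambda H$ heavy vertices. So we can guess the set $Q$ of heavy vertices in $O\cap V_{\le H}$ among at most $\Pi$ candidates.

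Maximize $\val(x)$ over the fractional strategies supported on special levels such that $x(V_{\le\ell_i})\le(1+\epsilon)\ell_i$ for all $i$, $x$ is $1$ on $Q$, and $x$ is $0$ on all other heavy vertices of $V_{\le H}$. For the right guess, $\chi^O$ is feasible. Round an optimal extreme point by Lemma~\ref{lem:sparse} and Theorem~\ref{thm:round}. This gives an antichain $S$ with $\val(S)\ge\OPT$ and $|S\cap V_{\le\ell}|\le(1+\epsilon)\ell+\Delta$ for all $\ell$. Its heavy vertices in $V_{\le H}$ are exactly $Q$.

Delete the $\Delta$ light vertices of $S\cap V_{\le H}$ closest to the root, or all of them if there are fewer. Call the result $S'$. The loss is at most $\Delta w(V)/(\lambda H)=\epsilon^2w(V)\le\epsilon\OPT$. We claim that $|S'\cap V_{\le\ell}|\le(1+2\epsilon)\ell$ for all $\ell$. For $\ell>H$ this follows from $\Delta\le\epsilon\ell$. For $\ell\le H$, either $\Delta$ vertices were deleted from $V_{\le\ell}$, or $S'\cap V_{\le\ell}\subseteq Q$. In both cases the count is at most $(1+\epsilon)\ell$.

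Hence $\chi^{S'}/(1+2\epsilon)$ lies in $\{z\mid0\le z\le\chi^{S'},\ z(V_{\le\ell})\le\ell\ \forall\ell\}$. This polytope is integral, because the sets $V_{\le\ell}$ form a chain. Optimizing over it gives a feasible set of value at least $\val(S')/(1+2\epsilon)$. The best set over all guesses has at least $(1-\epsilon)^2/(1+2\epsilon)\ge1-4\epsilon$ times the original optimal value.\qed

\subsubsection*{Proof of Theorem~\ref{thm:schemes}(ii)}

We adapt the sampling procedure of~\cite{BP}. Let $Z$ be the set of vectors $z\ge0$ that are supported on special levels deeper than $H$ and satisfy $z(V_{\ell_i})\le\beta_i$ for all $i$. A \emph{trial} starts with $Q=\emptyset$ and repeats the following steps, where $U$ is the set of leaves not saved by $Q$.
\begin{enumerate}[nosep]
\item If some $z\in Z$ has $z(P_u)\ge1-\epsilon$ for all $u\in U$, the trial \emph{succeeds} and stops.
\item Otherwise LP duality provides a probability distribution $\pi$ on $U$ with $\sum_u\pi(u)z(P_u)<1-\epsilon$ for all $z\in Z$. Draw $u$ from $\pi$, and independently draw $i\in J$ with probability $\beta_i/K$.
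\item Add the vertex of $P_u\cap V_{\ell_i}$ to $Q$. Abort if there is none, or if now $|Q\cap V_{\ell_i}|>\beta_i$.
\end{enumerate}
Each iteration adds a new vertex, so a trial takes polynomial time.

Suppose that a trial succeeds. Trimming $z/(1-\epsilon)$ gives a fractional strategy $x$, supported on special levels deeper than $H$, with $x(P_u)=1$ for all $u\in U$ and
\[
x(V_{\le\ell_i})\le\frac1{1-\epsilon}\sum_{j\le i,\ j\notin J}\beta_j\qquad\forall i.
\]
Under these support and budget constraints, compute an optimal extreme point for the weights $\chi^U$. Round it by Lemma~\ref{lem:sparse} and Theorem~\ref{thm:round} to a set $S$, which avoids $V_{\le H}$. Then $Q\cup S$ saves all leaves. Since $\Delta\le\epsilon\ell$ for $\ell>H$, it has at most $\frac{1+\epsilon}{1-\epsilon}\ell+\epsilon\ell\le(1+5\epsilon)\ell$ vertices on the first $\ell$ levels, for all $\ell$.

It remains to bound the success probability. Let $O'=O\cap V_{\le H}$, and for $v\in O'\cap V_{\ell_i}$ put $p_v=\epsilon\beta_i/K\le1$. We show by induction on $|O'\setminus Q|$ that from any state $Q\subseteq O'$, the trial succeeds with probability at least $\prod_{v\in O'\setminus Q}p_v$.

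If it stops in step~1, there is nothing to prove. Otherwise, $\chi^{O\setminus O'}\in Z$ shows that the leaves saved by $O\setminus O'$ have $\pi$-mass less than $1-\epsilon$. As $O$ saves all leaves, $\sum_{v\in O'\setminus Q}\pi(T_v\cap U)>\epsilon$. In particular $Q\ne O'$, which settles the base case. Each $v\in O'\setminus Q$ is the next vertex added with probability $\pi(T_v\cap U)\,p_v/\epsilon$, and adding it causes no abort. Summing over $v$ and applying the induction hypothesis proves the claim.

A trial therefore succeeds with probability at least $\prod_{i\in J}(\beta_i/(\lambda K))^{\beta_i}\ge1/\Pi$. By~\eqref{eq:count}, $n^{O(\lambda\log^2\lambda)}$ independent trials suffice.\qed

\end{document}
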